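\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\BB}{\mathbb}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\M}{\mathsf{M}}

\begin{document}

\title{\bf A BEST Theorem for Packings of Arborescences;
the Directed Martin Invariant and Its Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~Panzer and K.~Yeats showed that a derivative of the Martin polynomial of a
regular graph counts partitions into spanning trees. They asked whether the
analogous invariant of digraphs is related to partitions into arborescences,
and to oriented versions of the graph permanent and of the Feynman period.
We answer all three parts of this question affirmatively.
More generally, if every degree of an Eulerian digraph is at least $m$, the
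derivative of its circuit partition polynomial at $1-m$ counts, up to an
explicit factor, the $m$-tuples of disjoint spanning arborescences with a
given root. For $m=1$ this is the BEST theorem. In particular, the number of
such tuples does not depend on the root.

One lemma takes its viewpoint from Libine's proof of the magic identities for
conformal integrals: integration over one vertex is treated as an equivariant
operator on polynomials. The resulting algebraic identity is then lifted
to an identity of integrals.

The few facts that we quote without proof are stated in full.
\end{abstract}

\section{Introduction}

The subject of this article is the relation between two ways of decomposing an
Eulerian digraph $D$: into circuits and into trees. Decompositions into
circuits are recorded by a polynomial $J(D,N)$, which is a normalization of the
Martin polynomial \cite{M,LV}. Its derivative at $N=0$ is the number of Euler
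tours. The BEST theorem of de Bruijn, van Aardenne-Ehrenfest, Smith and Tutte
\cite{AB,TS} expresses this number through the number of spanning
arborescences. Las Vergnas \cite{LV} proved that $J(D,N)$ vanishes at
$N=0,-1,\dots,1-k$ as soon as $D$ has a vertex of degree $k$. So the BEST
theorem describes the first of a string of zeros.

For undirected regular graphs, the last zero of the corresponding string was
studied by Panzer and Yeats \cite{PY}. They proved that the derivative there,
the \emph{Martin invariant}, counts the partitions into spanning trees of the
graph with one vertex removed. It is therefore a diagonal coefficient of a
power of the Kirchhoff polynomial, the polynomial that defines Feynman periods,
and modulo a prime it is the square of the graph permanent of \cite{CDY} up to
sign. At the end of their introduction they raise the directed case as an open
question: is the derivative at the last zero, for a regular digraph, related
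to partitions into arborescences, and hence to oriented permanents and oriented
period integrals?

We settle this question and prove more than was asked. Theorem \ref{main}
describes the derivative at $N=1-m$ for every $m$ up to the minimum degree,
with no regularity assumption. It contains the BEST theorem, and it implies the
tree partition theorem of \cite{PY} (Corollary \ref{undirected}). The directed
invariant is congruent to the permanent itself rather than to its square
(Theorem \ref{perm}). The oriented period is independent of the vertex removed
(Theorem \ref{period}), as is known for ordinary periods \cite{Sc}. Among its
first values are Beukers' integrals for $\zeta(2)$ and $\zeta(3)$. To our
knowledge, even the independence of the root in Corollary \ref{root} is new
for $m\ge2$.

The viewpoint of one lemma comes from Libine's proof \cite{L} of the magic identities of
\cite{DHSS}, although no result of \cite{L} is needed. That proof has two
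steps. An integral is viewed as the kernel of an equivariant operator on a
space of polynomials, where symmetry leaves only scalars to compute. The
identity of operators is then lifted to the integrals, because polynomials are
enough to tell them apart. Here a simple analogue of the first step is applied to the integral over
a single vertex, taken in anticommuting variables (Lemma \ref{T-lemma}). The
second step resembles our passage, by moments, from packings of arborescences to oriented Feynman integrals
(Theorem \ref{law}). Two further ingredients are borrowed. The plan of checking
Martin's recursion for a count of trees is that of \cite{PY}, and the use of
Grassmann integrals for matrix-tree theorems is standard (see \cite{Ab}).

Our proof is not bijective, and it would be interesting to have a bijection
that moves the root of a packing. We also do not determine for which digraphs
the oriented period is finite.

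Here is the plan of the article. Section \ref{statements} introduces the
objects and states the results. Section \ref{prelim} collects the standard
facts that we use. Section \ref{proofs} contains the proofs.

\section{Circuit Partitions and Packings of Arborescences} \label{statements}

\subsection{Some Notations}

Digraphs are finite and nonempty, and may have loops and parallel arcs. The
number of vertices is denoted by $n$. An arc $e$ has tail $e^-$ and head $e^+$.
A digraph $D$ is \emph{balanced} if at each vertex $w$ the number of entering
arcs equals the number of leaving arcs. This number $k_w$ is the \emph{degree}
of $w$. If $k_w=k$ for all $w$, then $D$ is \emph{$k$-regular}. We write
$D^{\op}$ for $D$ with all arcs reversed, and $D\setminus v$ for $D$ with the
vertex $v$ and its arcs deleted.

An \emph{arborescence} with root $v$ is a set of arcs that contains exactly one
arc leaving each vertex $w\ne v$, no arc leaving $v$, and no directed cycle.
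The oriented Kirchhoff polynomial is
$$
K_{D,v}(x)=\sum_{T}\prod_{e\in T}x_e ,
$$
where $T$ runs over the arborescences with root $v$. We let $A_m(D,v)$ be the
number of ordered $m$-tuples of pairwise disjoint arborescences with root $v$.
The coefficient of a monomial $x^c$ in a polynomial $F$ is written $[x^c]F$.

For balanced $D$, the \emph{circuit partition polynomial} is
$$
J(D,N)=\sum_{\sigma}N^{c(\sigma)} .
$$
Here $\sigma$ runs over the permutations of the arcs such that
$\sigma(e)^-=e^+$ for every $e$, and $c(\sigma)$ is the number of cycles of
$\sigma$. Choosing $\sigma$ amounts to choosing, at every vertex, a bijection
from the entering arcs to the leaving arcs. The directed Martin polynomial is
$J(D,x-1)/(x-1)$. A prime denotes the derivative in $N$.

\subsection{The Packing Identity}

\begin{thm} \label{main}
Let $m\ge1$ and let $D$ be a balanced digraph with $k_w\ge m$ for all $w$.
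Then, for every vertex $v$,
\begin{equation} \label{main-eq}
J'(D,1-m)=(-1)^{m-1}(m-1)!\;A_m(D,v)\prod_{w}(k_w-m)! .
\end{equation}
\end{thm}

For example, take four vertices with one arc for each ordered pair of distinct
vertices. Then
$$
J(D,N)=N(N+1)(N+2)(N^3+13N^2+74N+128).
$$
The derivatives at $0,-1,-2$ are $256,-66,48$, and $A_1,A_2,A_3$ are
$16,66,24$.

\begin{cor} \label{root}
For every balanced digraph $D$ and every $m\ge1$, the number $A_m(D,v)$ does not
depend on $v$, and it equals $A_m(D^{\op},v)$.
\end{cor}

Now let $D$ be loopless and $k$-regular with $n\ge2$. Its \emph{directed Martin
invariant} is
$$
\M(D)=\frac{(-1)^{k-1}}{k!\,(k-1)!}\,J'(D,1-k).
$$
For $k\ge2$ this is a constant multiple of the derivative of the directed Martin
polynomial at $x=2-k$, which is the quantity asked about in \cite{PY}. Given a
vertex $v$, let $u_1,\dots,u_k$ be the tails of the $k$ arcs entering $v$,
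listed with multiplicity.

\begin{cor} \label{partitions}
For every $v$, the invariant $\M(D)$ is the number of ways to partition the arcs
of $D\setminus v$ into arborescences $T_1,\dots,T_k$ of $D\setminus v$ such that
$T_i$ has root $u_i$. Equivalently,
\begin{equation} \label{diagonal}
\M(D)=\Bigl[\prod_{e\in D\setminus v}x_e\Bigr]\;
\prod_{i=1}^kK_{D\setminus v,u_i}(x).
\end{equation}
\end{cor}

\subsection{Oriented Permanents and Periods}

Let $D$ be loopless and $k$-regular with $n\ge3$, and fix two vertices $u\ne v$.
Form the matrix with one row for each vertex $w\ne u,v$ and one column for each
of the $k(n-2)$ arcs $e$ of $D\setminus v$. Its entry is $1$ if $w=e^-$, it is
$-1$ if $w=e^+$, and it is $0$ otherwise. Let $\Perm(D)$ be the permanent of the
square matrix made of $k$ stacked copies of this matrix. This is the graph
permanent of \cite{CDY}, with its sign fixed by the orientation of $D$.

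\begin{thm} \label{perm}
If $k+1$ is prime, then $\M(D)\equiv\Perm(D)\pmod{k+1}$ for all choices of $u$
and $v$.
\end{thm}

Next we turn to integrals. Let $D$ be any connected digraph with $n\ge2$. Real
weights $a=(a_e)$ on its arcs are called \emph{balanced} if, at every vertex $w$,
$$
\sum_{e^-=w}a_e=\sum_{e^+=w}a_e .
$$

\begin{thm} \label{law}
Let $a$ be positive balanced weights, and let $\gamma_e$ be independent random
variables with densities $x^{a_e-1}e^{-x}/\Gamma(a_e)$ on $(0,\infty)$. The
distribution of $K_{D,v}(\gamma)$ does not depend on $v$, and it does not change
when $D$ is replaced by $D^{\op}$. In particular, for every real $s$ the same is
true of the oriented Feynman integral
$$
\int_{x_e>0}\frac{\prod_e x_e^{a_e-1}e^{-x_e}\,dx_e}{K_{D,v}(x)^{s}}
\;\in\;(0,\infty].
$$
\end{thm}

The assertion about $D^{\op}$ can also be deduced from Sabot's time reversal
lemma for Dirichlet environments \cite{Sa}. The new part is the change of root.

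Finally, let $D$ be connected, loopless and $k$-regular, and suppose that it does
not contain $k$ arcs with the same tail and the same head. For $w\ne v$, let
$\Delta_w$ be the simplex of probability vectors on the arcs of $D\setminus v$
that leave $w$. It carries the Lebesgue measure in all coordinates but one, or
the unit mass if it is a point. We define the \emph{oriented period} by
integrating the reciprocal of the polynomial in (\ref{diagonal}):
$$
\mathcal P(D,v)=\int_{\prod_w\Delta_w}
\frac{dq}{\prod_{i=1}^kK_{D\setminus v,u_i}(q)}\;\in\;(0,\infty].
$$

\begin{thm} \label{period}
The oriented period $\mathcal P(D,v)$ does not depend on $v$, and it equals
$\mathcal P(D^{\op},v)$.
\end{thm}

As an illustration, let $C_n$ have vertices $\BB Z/n$ and arcs $i\to i+1$ and
$i\to i+2$, and take $v=0$. The two roots are $n-1$ and $n-2$. On the product of
simplices, $K_{C_n\setminus0,n-1}=1$, and $K_{C_n\setminus0,n-2}$ is the
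probability that a random choice of leaving arcs creates no cycle through $n-1$.
This probability is $1-q_{12}q_{24}$ for $n=5$ and $1-(1-q_{12}q_{24})q_{35}$
for $n=6$. Thus $\M(C_5)=3$ and $\M(C_6)=5$ are accompanied by Beukers' integrals
\cite{Be}:
$$
\mathcal P(C_5,0)=\int_{[0,1]^2}\frac{dx\,dy}{1-xy}=\zeta(2),\qquad
\mathcal P(C_6,0)=\int_{[0,1]^3}\frac{dx\,dy\,dz}{1-(1-xy)z}=2\zeta(3).
$$

\section{Preliminaries} \label{prelim}

\subsection{Reduction Rules for the Polynomial $J$}

Suppose that a vertex $w$ of a balanced digraph $D$ has degree $k$ and carries no
loop. List its entering arcs as $b_i\to w$ and its leaving arcs as $w\to c_j$,
where $1\le i,j\le k$. For $\tau\in S_k$, let $D_\tau$ be $D\setminus w$ with the
$k$ arcs $b_i\to c_{\tau(i)}$ added. The remaining vertices keep their degrees.
The following rules go back to \cite{M,LV}.

\begin{lem} \label{rules}
Let $D$ be balanced and let $w$ be a vertex of degree $k\ge1$.
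\begin{enumerate}
\item[(a)] $J(D,N)$ is divisible by $N(N+1)\cdots(N+k-1)$, and it equals this
product if $w$ is the only vertex.
\item[(b)] If $e$ is a loop at $w$, then $J(D,N)=(N+k-1)\,J(D-e,N)$.
\item[(c)] If $w$ carries no loop, then $J(D,N)=\sum_{\tau\in S_k}J(D_\tau,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), fix the bijections at all vertices other than $w$. They link the arcs
into some number $c$ of circuits that avoid $w$, together with $k$ trails from
$w$ to $w$. Summing over the bijection at $w$ gives
$N^c\sum_{\pi\in S_k}N^{c(\pi)}=N^c\cdot N(N+1)\cdots(N+k-1)$.

For (b), the loop either forms a circuit by itself or is inserted after one of
the $k-1$ other arcs that enter $w$.

For (c), sort the permutations by their bijection $\tau$ at $w$. No circuit is
lost in passing to $D_\tau$, since every circuit visits a vertex other than $w$.
\end{proof}

\subsection{Grassmann Integrals}

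Fix $m\ge1$. Let $R$ be a Grassmann algebra over $\BB Q$, with even part $R_0$
and odd part $R_1$. Adjoin new odd generators $\theta=(\theta^1,\dots,\theta^m)$
and $\bar\theta=(\bar\theta^1,\dots,\bar\theta^m)$, and put
$\bar\theta\cdot\theta=\sum_j\bar\theta^j\theta^j$. The integral $\int_\theta$
extracts the coefficient, in $R$, of the even element
$\prod_j\bar\theta^j\theta^j$. It is invariant under the substitution
$\theta\mapsto\theta+y$ for $y\in R_1^m$, because this substitution changes a
monomial only by terms of lower degree in $\theta$.

Given a digraph $D$ with a root $v$, introduce generators
$\theta_w,\bar\theta_w$ for each $w\ne v$, and set $\theta_v=\bar\theta_v=0$.
Write $\int$ for the integral over all of them. To an arc $e$ we attach the even
element
$$
\ell_e=\bar\theta_{e^-}\cdot(\theta_{e^-}-\theta_{e^+}).
$$
Let $L(x)$ be the matrix indexed by the vertices $w,w'\ne v$ with entries
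\begin{equation} \label{laplacian}
L_{ww'}(x)=\sum_{e^-=w}x_e\,(\delta_{w',e^-}-\delta_{w',e^+}).
\end{equation}
Tutte's matrix-tree theorem \cite{T} states that $\det L(x)=K_{D,v}(x)$.

\begin{lem} \label{grassmann}
For every digraph $D$ and every vertex $v$,
$$
A_m(D,v)=\int\prod_e(1+\ell_e).
$$
\end{lem}

\begin{proof}
We have
$\sum_ex_e\ell_e=\sum_j\sum_{w,w'}\bar\theta^j_wL_{ww'}(x)\theta^j_{w'}$.
The Gaussian formula for Grassmann integrals (see \cite{Ab}), used once for each
$j$, gives
$$
\int\exp\Bigl(\sum_ex_e\ell_e\Bigr)=(\det L(x))^m=K_{D,v}(x)^m .
$$
On both sides, keep only the squarefree monomials in $x$ and then set all
$x_e=1$. The left side becomes $\int\prod_e(1+\ell_e)$. The right side becomes
the number of $m$-tuples of arborescences in which no arc is used twice.
\end{proof}

\subsection{A Congruence for Powers of the Determinant}

\begin{prop}[Glynn \cite{G}] \label{glynn}
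Let $p$ be a prime and let $X$ be an $r\times r$ matrix of indeterminates. Then
$$
(\det X)^{p-1}\equiv(-1)^r\sum_E\prod_{i,j}\frac{X_{ij}^{E_{ij}}}{E_{ij}!}
\pmod p,
$$
where $E$ runs over the $r\times r$ matrices of nonnegative integers whose row
sums and column sums all equal $p-1$.
\end{prop}

\section{Proofs of the Identities} \label{proofs}

\subsection{Operator $\mathcal T$ and Its Properties}

Fix $k\ge m$. For a polynomial $P(\theta)$ with coefficients in $R$ and for
$y\in R_1^m$, define
$$
(\mathcal TP)(y)=\int_\theta P(\theta)\,
\bigl(1+\bar\theta\cdot(\theta-y)\bigr)^k .
$$
This is the integral over a vertex whose $k$ leaving arcs all end at $y$.

\begin{lem} \label{T-lemma}
The operator $\mathcal T$ commutes with translations, and
$$
(\mathcal TP)(y)=\frac{k!}{(k-m)!}\,P(y).
$$
\end{lem}

\begin{proof}
For $c\in R_1^m$ put $P_c(\theta)=P(\theta+c)$. The substitution
$\theta\mapsto\theta+c$ gives $(\mathcal TP)(y+c)=(\mathcal TP_c)(y)$. So it is
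enough to compute $\mathcal TP$ at $y=0$. Since $P$ does not involve
$\bar\theta$, the only term of $(1+\bar\theta\cdot\theta)^k$ that contributes is
$$
\binom km(\bar\theta\cdot\theta)^m=\frac{k!}{(k-m)!}\prod_j\bar\theta^j\theta^j .
$$
This term already contains every $\theta^j$. Hence only the constant term $P(0)$
of $P$ survives.
\end{proof}

The operator sees the vertex integral only when the ends of the leaving arcs
coincide. The next statement shows that nothing is lost in this way.

\begin{prop} \label{kernel}
Let $f_i(\theta)=\alpha_i+\beta_i\cdot\theta$ with $\alpha_i\in R_0$ and
$\beta_i\in R_1^m$, for $1\le i\le k$. Then, for all $y_1,\dots,y_k\in R_1^m$,
$$
(k-m)!\int_\theta\;\prod_{i=1}^kf_i(\theta)\;
\prod_{j=1}^k\bigl(1+\bar\theta\cdot(\theta-y_j)\bigr)
=\sum_{\tau\in S_k}\prod_{i=1}^kf_i(y_{\tau(i)}).
$$
\end{prop}

\begin{proof}
Let $F(y_1,\dots,y_k)$ be the difference of the two sides. All factors are even,
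so they commute and $F$ is symmetric. Moreover, $F$ is an affine function of each
$y_j$ on the $\BB Q$-vector space $R_1^m$. By Lemma \ref{T-lemma} with
$P=\prod_if_i$, we have $F(y,\dots,y)=0$ for all $y$.

Take $y=\sum_jt_jy_j$, where the $t_j$ are rational and $\sum_jt_j=1$. Then
$$
0=F(y,\dots,y)=\sum_{j_1,\dots,j_k}t_{j_1}\cdots t_{j_k}\,
F(y_{j_1},\dots,y_{j_k}).
$$
The right side is a homogeneous polynomial in $t$ that vanishes on the hyperplane
$\sum_jt_j=1$, so it vanishes identically. Its coefficient of $t_1\cdots t_k$ is
$k!\,F(y_1,\dots,y_k)$.
\end{proof}

\begin{cor} \label{recursion}
Let $D$ be balanced, and let $w\ne v$ be a vertex of degree $k\ge m$ that carries
no loop. Then
$$
(k-m)!\,A_m(D,v)=\sum_{\tau\in S_k}A_m(D_\tau,v).
$$
\end{cor}

\begin{proof}
In Lemma \ref{grassmann}, integrate over $\theta=\theta_w$ first, with $R$
generated by the variables of the other vertices. The arc $b_i\to w$ contributes
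the factor
$$
f_i(\theta)=1+\bar\theta_{b_i}\cdot(\theta_{b_i}-\theta).
$$
The arc $w\to c_j$ contributes $1+\bar\theta\cdot(\theta-y_j)$ with
$y_j=\theta_{c_j}$. No other factor involves $\theta$ or $\bar\theta$. Now apply
Proposition \ref{kernel}, and note that $f_i(y_{\tau(i)})$ is the factor of the
arc $b_i\to c_{\tau(i)}$ of $D_\tau$. This remains true if the arc is a loop or
is incident with the root. Lemma \ref{grassmann} for $D_\tau$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Its Corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m$ and the root $v$, and use induction on the number of arcs.

Suppose that $v$ is the only vertex. Then $A_m(D,v)=1$, since the only
arborescence is empty. By Lemma \ref{rules}(a),
$$
J'(D,1-m)=\prod_{\substack{0\le i<k_v\\ i\ne m-1}}(i+1-m)
=(-1)^{m-1}(m-1)!\,(k_v-m)! ,
$$
as required.

Otherwise choose a vertex $w\ne v$, and suppose first that it carries a loop $e$.
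The vertex $v$ has degree at least $m$ in $D-e$, so $J(D-e,1-m)=0$ by Lemma
\ref{rules}(a). Differentiating Lemma \ref{rules}(b) gives
$$
J'(D,1-m)=(k_w-m)\,J'(D-e,1-m).
$$
If $k_w>m$, the induction hypothesis applies to $D-e$. It gives (\ref{main-eq}),
because no arborescence contains a loop. If $k_w=m$, the derivative is zero. So
is $A_m(D,v)$, because fewer than $m$ arcs lead from $w$ to other vertices.

Finally, suppose that $w$ carries no loop. Each $D_\tau$ has fewer arcs than $D$
and satisfies the hypothesis of the theorem. By Lemma \ref{rules}(c) and
induction,
$$
J'(D,1-m)=(-1)^{m-1}(m-1)!\prod_{w'\ne w}(k_{w'}-m)!\;\sum_\tau A_m(D_\tau,v).
$$
By Corollary \ref{recursion}, the last sum is $(k_w-m)!\,A_m(D,v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{root}]
The case $n=1$ is trivial, so let $n\ge2$. Suppose that some $k_w<m$. Every
arborescence contains an arc leaving $w$ or, if $w$ is the root, an arc entering
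$w$. So all the numbers in question are zero.

Otherwise Theorem \ref{main} applies. The left side of (\ref{main-eq}) does not
involve $v$. Also $J(D^{\op},N)=J(D,N)$, by the bijection
$\sigma\mapsto\sigma^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{partitions}]
Theorem \ref{main} with $m=k$ gives
\begin{equation} \label{M-A}
A_k(D,v)=k!\,\M(D).
\end{equation}
Any $k$ disjoint arborescences use all the arcs whose tail is not $v$. Each of
them contains at least one of the $k$ arcs entering $v$, hence exactly one. Of
the $k!$ orderings of such a packing, exactly one puts the $i$-th of these arcs
into the $i$-th arborescence for all $i$. Deleting these arcs leaves a partition
of the stated kind, and every such partition arises exactly once.
\end{proof}

\subsection{Proof of Theorem \ref{perm}}

\begin{proof}
Let $p=k+1$; all congruences are modulo $p$. Let $E_v$ be the set of the $k(n-1)$
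arcs whose tail is not $v$. By the matrix-tree theorem,
$$
A_k(D,v)=\Bigl[\prod_{e\in E_v}x_e\Bigr](\det L(x))^k .
$$
Apply Proposition \ref{glynn} to the matrix (\ref{laplacian}). Row $w$ involves
only the $k$ arcs leaving $w$. So the coefficient of $\prod_ex_e$ in Glynn's sum
is a sum over all ways to assign a column $w'$ to each $e\in E_v$, with every
column used $k$ times. Each assignment has weight
$\prod_e(\delta_{w',e^-}-\delta_{w',e^+})$. Therefore
$$
A_k(D,v)\equiv(-1)^{n-1}\Bigl[\prod_{w\ne v}z_w^k\Bigr]F(z),\qquad
F(z)=\prod_{e\in E_v}(z_{e^-}-z_{e^+}),\quad z_v=0 .
$$

The sum $\sum_{c\in\BB F_p}c^j$ equals $-1$ if $j$ is a positive multiple of $k$,
and it is zero otherwise. Hence every integer polynomial $G$ that is homogeneous
of degree $kr$ in $r$ variables satisfies
\begin{equation} \label{sum}
\sum_{z\in\BB F_p^r}G(z)\equiv(-1)^r\,[z_1^k\cdots z_r^k]\,G .
\end{equation}
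In particular, $A_k(D,v)\equiv\sum_zF(z)$.

For $w\ne v$ write $z_w=y_w+c$, where $c=z_u$ and $y_u=0$. Then
$$
F(z)=H(y)\prod_{i=1}^k(y_{u_i}+c),\qquad
H(y)=\prod_{e\in D\setminus v}(y_{e^-}-y_{e^+}).
$$
The product over $i$ is monic of degree $k$ in $c$, so its sum over
$c\in\BB F_p$ is $-1$. Applying (\ref{sum}) to $H$, we get
$$
A_k(D,v)\equiv-(-1)^{n-2}\Bigl[\prod_{w\ne u,v}y_w^k\Bigr]H .
$$
Expanding the permanent shows that $\Perm(D)$ is $(k!)^{n-2}$ times this
coefficient of $H$. By Wilson's theorem $k!\equiv-1$, so
$A_k(D,v)\equiv-\Perm(D)$. By (\ref{M-A}), we also have $A_k(D,v)\equiv-\M(D)$.
\end{proof}

\subsection{Proof of Theorems \ref{law} and \ref{period}}

We first extend Corollary \ref{root} from integer multiplicities to real weights.

\begin{lem} \label{moments}
In the setting of Theorem \ref{law}, for every integer $m\ge1$ the moment
$\BB E\,K_{D,v}(\gamma)^m$ does not depend on $v$, and it does not change when $D$
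is replaced by $D^{\op}$.
\end{lem}

\begin{proof}
Define the polynomial
$$
Q_{D,v}(b)=\sum_{(T_1,\dots,T_m)}\;\prod_eb_e(b_e-1)\cdots(b_e-c_e+1).
$$
The sum is over all $m$-tuples of arborescences with root $v$, disjoint or not,
and $c_e$ is the number of the $T_i$ that contain $e$.

If the $b_e$ are positive integers, then $Q_{D,v}(b)$ is the number $A_m$ of the
digraph obtained by replacing each arc $e$ with $b_e$ parallel arcs. If $b$ is
also balanced, Corollary \ref{root} gives, for all $v$ and $v'$,
\begin{equation} \label{Q}
Q_{D,v}(b)=Q_{D,v'}(b)=Q_{D^{\op},v}(b).
\end{equation}

The balanced weights form a real vector space defined over $\BB Q$. The positive
ones form an open cone in it, which is not empty because it contains $a$. So this
space has a basis of positive integer vectors. The polynomial identities
(\ref{Q}) hold for all combinations of the basis vectors with positive integer
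coefficients. Hence they hold on the whole space, and in particular at $b=-a$.

Finally, $\BB E\,\gamma_e^c=a_e(a_e+1)\cdots(a_e+c-1)$ and $\sum_ec_e=m(n-1)$.
Therefore $Q_{D,v}(-a)=(-1)^{m(n-1)}\,\BB E\,K_{D,v}(\gamma)^m$.
\end{proof}

The moments of $K_{D,v}(\gamma)$ grow too fast for the usual uniqueness criteria,
so we first split off the factors responsible for this growth.

\begin{proof}[Proof of Theorem \ref{law}]
Put $S_w=\sum_{e^-=w}\gamma_e$ and $p_e=\gamma_e/S_{e^-}$. By the standard
property of gamma variables, the $S_w$ are independent of each other and of $p$.
Each $S_w$ has the gamma distribution with parameter $\sum_{e^-=w}a_e$, and the
vectors $(p_e)_{e^-=w}$ are independent Dirichlet vectors. By homogeneity,
\begin{equation} \label{split}
K_{D,v}(\gamma)=X_v\prod_{w\ne v}S_w,\qquad X_v=K_{D,v}(p).
\end{equation}
Given $p$, let each vertex $w\ne v$ independently choose a leaving arc $e$ with
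probability $p_e$. Then $X_v$ is the probability that no cycle is created. In
particular, $0\le X_v\le1$.

Let $v'\ne v$. By Lemma \ref{moments} and (\ref{split}), the variables
$S_{v'}X_v$ and $S_vX_{v'}$ have the same moments. Each is bounded by a gamma
variable, so its moment generating function is finite near zero. Hence the two
have the same distribution. Multiplying both by the independent factor
$\prod_{w\ne v,v'}S_w$ proves the first assertion.

Since $a$ is balanced, the variables $S_w$ have the same distributions for $D$
and for $D^{\op}$. By Lemma \ref{moments}, the bounded variable $X_v$ then has the
same moments for both digraphs, and so the same distribution. The second assertion
follows from (\ref{split}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
Take all $a_e=1$. Then the $S_w$ are identically distributed. By Lemma
\ref{moments} and (\ref{split}), the distribution of the bounded variable $X_v$
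depends neither on $v$ nor on the choice between $D$ and $D^{\op}$. So it is
enough to prove that
\begin{equation} \label{small-ball}
\lim_{\varepsilon\to0^+}\varepsilon^{-k}\,\BB P(X_v\le\varepsilon)
=\frac{((k-1)!)^{n-1}}{k!}\,\mathcal P(D,v)
\qquad\text{in }(0,\infty].
\end{equation}

Let $t_1,\dots,t_k$ be the values of $p$ on the arcs entering $v$. For $w\ne v$,
let $d_w$ be the number of these arcs with tail $w$, and let $\rho_w$ be the sum
of the corresponding $t_i$. By hypothesis, $d_w<k$. On the other arcs leaving $w$
write $p_e=(1-\rho_w)q_e$, where $(q_e)\in\Delta_w$. The vector $(p_e)_{e^-=w}$ is
uniform on its simplex. Hence $(t,q)$ has density
$$
((k-1)!)^{n-1}\prod_{w\ne v}(1-\rho_w)^{k-d_w-1}
$$
on the set where all $t_i\ge0$ and all $\rho_w\le1$.

Write $K_i=K_{D\setminus v,u_i}(q)$. The random choice of arcs that defines $X_v$
can be made in two stages. First, each $w\ne v$ chooses an arc according to $q$.
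Then, independently, it switches to the $i$-th arc entering $v$ with probability
$t_i$, for each $i$ with $u_i=w$.

If no vertex switches, there is a cycle. If the only switch is to the $i$-th arc,
there is no cycle exactly when the other choices form an arborescence of
$D\setminus v$ with root $u_i$. In that case further switches cannot create a
cycle. Two or more switches have probability $O(|t|^2)$. Consequently
\begin{equation} \label{bounds}
X_v=\sum_{i=1}^kt_iK_i+O(|t|^2),\qquad\text{and}\qquad
X_v\ge t_iK_i\quad\text{for every }i .
\end{equation}

Substitute $t=\varepsilon s$. Then $\varepsilon^{-k}\,\BB P(X_v\le\varepsilon)$
equals $((k-1)!)^{n-1}$ times an integral over $s\in(0,\infty)^k$ and
$q\in\prod_w\Delta_w$. By the first part of (\ref{bounds}), the integrand tends
almost everywhere to the indicator function of $\{\sum_is_iK_i<1\}$. The integral
of this indicator function is $\mathcal P(D,v)/k!$.

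If $\mathcal P(D,v)=\infty$, then (\ref{small-ball}) follows from Fatou's lemma.
Otherwise, by the second part of (\ref{bounds}), the integrand is bounded by the
indicator function of $\{s_iK_i\le1\text{ for all }i\}$. The integral of this
bound is $\mathcal P(D,v)$, so (\ref{small-ball}) follows by dominated convergence.
\end{proof}

We end by returning to undirected graphs. Let $G$ be a graph whose vertices have
even degrees $2k_w$. Let $J(G,N)$ be the sum of $N^{\#\text{circuits}}$ over all
ways to pair the half-edges at every vertex. The first assertion below extends the
tree partition theorem of \cite{PY} to irregular graphs and to the other zeros.
The second assertion shows that their theorem is the regular case with $m=k$.

\begin{cor} \label{undirected}
If $k_w\ge m\ge1$ for all $w$, then for every vertex $v$,
$$
2J'(G,2-2m)=(-1)^{m-1}(m-1)!\prod_w(k_w-m)!\;\sum_DA_m(D,v),
$$
where $D$ runs over the balanced orientations of $G$ (a loop has two orientations).
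If $G$ is loopless and $2k$-regular, then $\sum_DA_k(D,v)$ is $(2k)!/k!$ times the
number of ordered partitions of the edges of $G\setminus v$ into $k$ spanning trees.
\end{cor}

\begin{proof}
Orienting every circuit in each of its two directions gives
$J(G,2N)=\sum_DJ(D,N)$. Differentiate this at $N=1-m$ and apply Theorem \ref{main}.

For the second assertion, consider $k$ disjoint arborescences in a balanced
orientation. As in the proof of Corollary \ref{partitions}, each contains exactly
one edge at $v$, and the unused arcs are those leaving $v$. Deleting $v$ gives an
ordered partition of $G\setminus v$ into spanning trees. Conversely, given such a
partition, there are $(2k)!/k!$ ways to attach $k$ distinct edges at $v$ to the $k$
trees. Orient the resulting trees towards $v$ and the remaining edges away from $v$.
Exactly $k$ arcs then leave every vertex, so the orientation is balanced. The two
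constructions are inverse to each other.
\end{proof}

\end{document}
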